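# Vector valued modular forms on the three dimensional ball: arbitrary representations and small weights

Claude

*Autonomous unpublished manuscript*

## Introduction

Freitag and Salvati Manni [FS2] described one module of vector valued modular forms for the Picard modular group $\Gamma=\Gamma_3[\sqrt{-3}]$, whose modular variety is the Segre cubic. Their main theorem gives generators and a Hilbert function for the standard representation of $\mathrm{GL}(3,\mathbb C)$. On the two dimensional ball, such modules were found by Cléry and van der Geer [CG], and dimension formulas are due to Bergström and van der Geer [BG].

Here we admit every irreducible representation
$$\varrho_{\lambda,r}(k_1,k_2)=k_1^r\,\mathbb S_\lambda({}^tk_2^{-1}),\qquad \lambda_1\ge\lambda_2\ge\lambda_3,$$
of $\mathrm{GL}(1,\mathbb C)\times\mathrm{GL}(3,\mathbb C)$, where $\mathbb S_\lambda$ has highest weight $\lambda$. We study the module
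$$\mathcal M_\lambda=\bigoplus_{r\in\mathbb Z}\,[\Gamma,\varrho_{\lambda,r}]$$
over the ring of scalar valued forms. We call $k=r+\lambda_3$ the *weight*. The weights in $\mathcal M_\lambda$ lie in one class modulo 3.

For every $\lambda$ we obtain a closed formula for the Hilbert function in all weights $k\ge5$, and a bound for the weights of generators. Riemann–Roch does not decide the smaller weights, and these are our main concern. For $\lambda_1>\lambda_2$ we show that all forms of weights 1 and 2 come from a single theta function. Its Taylor coefficients and their brackets are bases of these spaces. Hodge theory then gives the dimension in weight 4. So we obtain the entire Hilbert function whenever
$$\lambda_1>\lambda_2\quad\text{and}\quad \lambda_1+\lambda_2\not\equiv\lambda_3 \pmod 3,$$
that is, for two thirds of all $\lambda$.

For the other $\lambda$ one coefficient remains undetermined. We cannot treat weight 3, the analogue of weight one for elliptic modular forms, and we do not treat weights 2 and 4 if $\lambda_1=\lambda_2$. Moreover, in one congruence class the formula for weight 4 contains the corank of an explicit matrix, which we have not evaluated in closed form.

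The case $\lambda=(1,0,0)$ corrects Theorem 5.7 of the arXiv version of [FS2]. The ten Rankin–Cohen brackets already generate the module, and the Hilbert function differs from the one stated there. (We make no claim about the journal version.)

After fixing notation in Sect. 1, we prove this correction directly in Sect. 2. Sections 3 and 4 contain the vanishing theorem and the Euler characteristic; the method is that of [BG] in dimension two. Sect. 5 treats weights 1 and 2. It uses the endoscopic classification in the manner of Bergeron, Millson and Mœglin [BMM], followed by a computation at the prime 3. Weight 4 is treated in Sect. 6, and the results are collected in Theorem 7.1.

## 1. The group and its automorphic bundles

Put $\zeta=e^{2\pi i/3}$, $\theta=\sqrt{-3}$, $\mathcal E=\mathbb Z[\zeta]$ and $\mathbb K=\mathbb Q(\theta)$. Let $\Gamma_n$ be the unitary group of the lattice $\mathcal E^{1,n}$ with the form $\bar z_0w_0-\bar z_1w_1-\dots-\bar z_nw_n$, and let $\Gamma_n[\theta]$ be the kernel of reduction modulo $\theta$. We write $\Lambda=\mathcal E^{1,3}$, $V=\Lambda\otimes\mathbb Q$, $\Gamma=\Gamma_3[\theta]$, and $\mathcal B$ for the ball of positive lines in $V_{\mathbb R}$. We use the following known facts.

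* The ring of scalar valued forms for $\Gamma$ is $A=\mathbb C[T_1,\dots,T_5]/(C)$. The $T_i$ have weight 3 and $C=\sum T_i^3-(\sum T_i)^3$. The Segre cubic $\mathcal S=\operatorname{Proj}A$ has isolated singularities. Its ten cusps are permuted transitively by $\Gamma_3/\Gamma$, a group of order 1440 [FS1, Ko].
* The group $\Gamma_2[\theta]$ has index 48 and four cusps, and its ring is a polynomial ring in three forms of weight 3. The group $\Gamma_1[\theta]$ has index 4, and its curve is $X_0(3)$ (see [BG, FS1]).
* A unimodular $\mathcal E$-lattice has an orthogonal basis if it is indefinite or of rank at most 3 [Al, Fe].

Let $\mathcal L$ be the tautological line bundle on $\mathcal B$ and let $\mathcal U=(V_{\mathbb R}/\mathcal L)^*$. Then $\Omega^1=\mathcal U\otimes\mathcal L$. The space $[\Gamma,\varrho_{\lambda,r}]$ consists of the invariant sections of
$$E=\mathbb S_\lambda\mathcal U\otimes\mathcal L^r.$$
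It is zero unless $r\equiv\lambda_1+\lambda_2+\lambda_3 \pmod 3$, because $\zeta\in\Gamma$. We assume this congruence and put
$$a=\lambda_1-\lambda_3,\quad b=\lambda_2-\lambda_3,\quad k=r+\lambda_3,\quad l=(\lambda_1+2,\ \lambda_2+1,\ \lambda_3,\ 3-r).$$
Thus $l_4=l_3+3-k$ and $\sum l_i\equiv0\pmod 3$.

We have $\Gamma=\mu_3\times(\Gamma\cap\mathrm{SU}(V))$, and $\det\mathcal U\cong\mathcal L$ for $\mathrm{SU}(V)$. Hence the space of forms depends only on $(a,b,k)$. We denote it by $M(a,b,k)$, and the subspace of cusp forms by $M^0(a,b,k)$.

At a cusp write $\Lambda=\mathcal Ee\oplus\mathcal Ef\oplus\Lambda'$, where $e,f$ are isotropic, $\langle e,f\rangle=1$, and $\Lambda'\cong\mathcal E^2$ is their orthogonal complement. We use the coordinates $f+w+ve$ on $\mathcal B$. The unipotent elements of $\Gamma_3$ fixing $e$ translate $w$ by $\Lambda'$, and those of $\Gamma$ translate it by $\theta\Lambda'$. Both unipotent groups have the same centre, which translates $v$ by $\theta\mathbb Z$. Modulo scalars, the stabilizer of the cusp in $\Gamma$ is the semidirect product of its unipotent part with the diagonal group $\mu_3^2\subset \mathrm U(\Lambda')$.

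Let $X$ be the toroidal compactification of the orbifold $\mathcal B/(\Gamma/\mu_3)$. Its boundary $B$ is given by $q=0$, where $q=\exp(-2\pi v/\sqrt3)$. We extend $E$ canonically to $X$ [Mu]. By the Koecher principle, $M(a,b,k)=H^0(E)$ and $M^0(a,b,k)=H^0(E(-B))$.

**1.1 Lemma.** *Let $\beta(\lambda)$ be the number of multiples of 3 in $[\lambda_2,\lambda_1]$ if $3\mid\lambda_1+\lambda_2$, and let $\beta(\lambda)=0$ otherwise. Then $h^0(E|_B)=10\beta(\lambda)$.*

*Proof.* A section over one boundary component gives a holomorphic map $g:\mathbb C^2\to\mathbb S_\lambda\mathbb C^3$ with
$$g(w+\omega)=\exp(N(\omega))\,g(w)\qquad(\omega\in\theta\Lambda').$$
Here $N$ is an antilinear isomorphism onto the nilradical $\mathfrak n$ of the parabolic subalgebra that stabilizes $\langle dw_1,dw_2\rangle$.

Let $j$ be minimal with $\mathfrak n^jg=0$, and suppose $j\ge2$. Modulo $\ker\mathfrak n^{j-1}$ the map $g$ is periodic, hence a constant $g_0$. Modulo $\ker\mathfrak n^{j-2}$ we get $g(w+\omega)-g(w)=N(\omega)g_0$. So $g$ is affine there, and $N(\omega)g_0$ is both linear and antilinear. It therefore vanishes, which contradicts the minimality of $j$.

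Hence $g$ is a constant in $\ker\mathfrak n=\mathbb S_{(\lambda_1,\lambda_2)}\mathbb C^2$. The $\mu_3^2$-invariants of this space have dimension $\beta(\lambda)$. ∎

## 2. The standard representation

The brackets $\{T_i,T_j\}=T_jdT_i-T_idT_j$ are differential forms. So the module of [FS2] which contains them is $\mathcal M_{(1,0,0)}$. The degree used there is $k-2$.

**2.1 Proposition.** *The module $\mathcal M_{(1,0,0)}$ is generated by the ten brackets $\{T_i,T_j\}$. Its Hilbert function is*
$$\sum_k\dim\mathcal M_{(1,0,0)}(k)\,t^k=\frac{10t^7-t^{16}}{(1-t^3)^4}=10t^7+40t^{10}+100t^{13}+199t^{16}+\cdots .$$

*Proof.* Invariant holomorphic one-forms are the same as holomorphic one-forms on the regular locus of the quotient. So $M(1,0,3m+1)$ is the space of sections of $\Omega^1_{\mathcal S}(m)$ outside a finite set. The exact sequence
$$0\to\mathcal O_{\mathcal S}(-3)\xrightarrow{\,dC\,}\Omega^1_{\mathbb P^4}|_{\mathcal S}\to\Omega^1_{\mathcal S}\to0$$
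shows that $\Omega^1_{\mathcal S}$ has depth at least 2 at all closed points. Hence these sections extend to $\mathcal S$.

Since $H^1(\mathcal O_{\mathcal S}(m-3))=0$, each section has the form $\sum P_idT_i$, with polynomials of degree $m-1$ satisfying $\sum P_iT_i=QC$. The polynomial form $\sum P_idT_i-\frac13Q\,dC$ is annihilated by the Euler field. By exactness of the Koszul complex it is a combination of brackets.

For $m\ge1$ this description gives the dimension $5h_{m-1}-h_m-h_{m-3}$, where $\sum h_mu^m=(1-u^3)/(1-u)^5$. Summation gives the formula. ∎

The additional generator in [FS2, Lemma 5.6] is a quotient with denominator $T_1T_2$. On $T_2=0$ its numerator is $-T_1s(2T_1+s)\,dT_2$, where $s=T_3+T_4+T_5$. So this element has a pole.

## 3. A vanishing theorem

Let $m_1>m_2>m_3>m_4$ be integers. For $0\le p\le3$ let $E^{(p)}$ be the bundle for which $l_4=m_{p+1}$ and $l_1,l_2,l_3$ are the remaining $m_i$. These four bundles form the dual BGG complex of a local system $\mathbb V$ on the open ball quotient.

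We use two standard results ([Fa], [Sa], [Su]; see [La] for the automorphic formulation). They hold for a neat normal subgroup and pass to $X$ by taking invariants. First, with $s_p=m_1-m_{p+1}$, the only graded pieces of the Hodge filtration are
$$\mathrm{gr}^{s_p}H^j(\mathbb V)=H^{j-p}(E^{(p)}),\qquad \mathrm{gr}^{s_p}H^j_c(\mathbb V)=H^{j-p}(E^{(p)}(-B)).\tag1$$
Second, for $s>0$,
$$\begin{aligned}H^q(E^{(p)}\otimes\mathcal L^s(-B))&=0\quad\text{if }p+q>3,\\ H^q(E^{(p)}\otimes\mathcal L^{-s})&=0\quad\text{if }p+q<3.\end{aligned}\tag2$$

**3.1 Lemma.** *The group $H^q(E(-B))$ vanishes in each of the following cases:*

1. *$q>0$ and $k\ge5$;*
2. *$q=2$, $b>0$ and $k\ge4-b$;*
3. *$q=3$, $a>0$ and $k\ge4-a$.*

*Moreover $M(a,b,k)=0$ if $b>0$ and $k\le1$, or if $a>0$ and $k\le0$.*

*Proof.* Replacing $l_4$ by an integer $x\notin\{l_1,l_2,l_3\}$ gives a bundle $E^{(p)}$, where $p$ is the number of $i\le 3$ with $l_i>x$. We have $E=E^{(p)}\otimes\mathcal L^{x-l_4}$, and we apply (2).

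In case 1 take $x=l_3-1$. In case 2 take $x=l_2-1$. In case 3 take $x=l_1-1$ if $a>b$, and $x=l_2-1$ if $a=b$. For the last assertion take $x=l_3+1$ if $b>0$, and $x=l_3+2$ if $b=0$. ∎

## 4. The Euler characteristic

A *mirror* is the orthogonal complement in $\mathcal B$ of a lattice vector of norm $-1$.

**4.1 Lemma.** *The fixed loci in the orbifold $X$ are the compactified intersections $Y_d$ of $3-d$ mutually orthogonal mirrors. They meet $B$ transversally. For $d=2,1,0$ there are $15,45,15$ of them. Counting generic stabilizers,*
$$\int_X\mathcal L^3=\frac19,\qquad\int_{Y_d}\mathcal L^d=\frac1{27},\qquad\int_{Y_2}B^2=-\frac43,\qquad\int_{Y_1}B=\frac29 .$$

*Proof.* Let $g\in\Gamma$ have finite order. The endomorphism $(g-1)/\theta$ is integral, so the eigenvalues of $g$ lie in $\mu_3$. Distinct eigenvalues of $(g-1)/\theta$ then differ by units. Hence $\Lambda$ is the orthogonal sum of the eigenlattices of $g$. These have orthogonal bases, which gives the fixed loci in the interior.

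An element fixing a boundary point acts by $w\mapsto gw+\omega$ with $g\in\mu_3^2$ and $\omega\in\theta\Lambda'$. Having a fixed point, it has one in $\Lambda'$. After conjugation in $\Gamma_3$ it therefore acts by $(w,q)\mapsto(gw,q)$. So no further fixed loci occur.

The group $\Gamma_3$ is transitive on the intersections of $m=3-d$ orthogonal mirrors, with stabilizer $\Gamma_d\times(\mu_6\wr S_m)$. The numbers of $\Gamma$-classes are thus
$$\frac{1440}{48\cdot2}=15,\qquad\frac{1440}{4\cdot8}=45,\qquad\frac{1440}{2\cdot48}=15.$$
The stabilizer in $\Gamma$ is $\Gamma_d[\theta]\times\mu_3^m$. So $Y_d$ is the orbifold of $\Gamma_d[\theta]$ with an extra stabilizer of order $3^m$.

By the facts in Sect. 1, $\mathcal L^d$ has degree $3/27,\ 1/9,\ 1/3,\ 1$ on the orbifold of $\Gamma_d[\theta]$ for $d=3,2,1,0$. For $d=1$ there are two cusps. For $d=2$ there are four boundary curves, each the quotient by $\mu_3$ of an elliptic curve of self-intersection $-3$ [BG]. Division by $3^m$ gives the stated values. ∎

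Let $\epsilon(n)=\left(\frac n3\right)$, and let $\delta(n)$ be 1 if $3\mid n$ and 0 otherwise. Put $\Delta=\prod_{i<j\le4}(l_i-l_j)$, and let $\Delta_i$ be the same product with $l_i$ omitted. The symbol $\sum'$ denotes the sum over the three cyclic permutations $(i,j,m)$ of $(1,2,3)$. In such a sum we write
$$d_m=l_i-l_j,\qquad x_m=l_m-l_4 .$$

**4.2 Proposition.** *The Euler characteristic $\chi(E(-B))$ equals*
$$\begin{aligned}P(l)={}&\frac{\Delta}{108}+\frac5{54}\sum_{i=1}^4(-1)^i\epsilon(l_i)\Delta_i\\&+\frac5{27}{\sum}'\Big[\big(3\delta(l_i+l_j)d_m+2\epsilon(d_m)\big)(x_m-3)+\big(3\epsilon(l_m)-\epsilon(x_m)\big)d_m\Big].\end{aligned}$$

*Proof.* Kawasaki's formula [Ka] gives
$$\chi(E(-B))=\sum_{(Y,g)}\int_Y\frac{\mathrm{ch}_g(E)\,e^{-B}\,\mathrm{td}(Y)}{\mathrm{ch}_g(\lambda_{-1}N_Y^*)},$$
where $Y$ is the fixed locus of $g$. Normalize $g$ to act trivially on $\mathcal L|_Y$. Let $t=(t_1,t_2,t_3)$ be its eigenvalues on $\mathcal U$, and let $d=\dim Y$. We have
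$$e^{-B}\,\mathrm{td}(Y)=\mathrm{td}(T_Y(-\log B))\cdot\frac B{e^B-1}.$$
The rational Chern classes of automorphic bundles vanish on $B$. So the integral is the sum of a term without $B$ and, for $d>0$, the term
$$\frac{s_\lambda(t)}{\prod_{t_i\ne1}(1-t_i)}\int_Y\frac B{e^B-1},\tag3$$
where $s_\lambda$ is the character of $\mathbb S_\lambda$.

By proportionality [Mu], the term without $B$ is $(-1)^d\int_Y\mathcal L^d$ times the contribution of $\mathbb P^d$ to the Lefschetz number of $g$ on the compact dual $\mathbb P^3$. Consider a generic diagonal element that acts by $(t_1,t_2,t_3)$ on $\mathcal U$ and by $t_4^{-1}$ on $\mathcal L$ at a fixed point of $\mathbb P^3$. This point contributes
$$-\,t_4^{l_4}\det(t_i^{l_j})_{i,j\le3}\Big/\prod_{i<j\le4}(t_i-t_j).$$

To pass to the limit, let $D(l)$ be the determinant with rows $(l_j^\nu\xi^{l_j})_{j\le4}$. Here $\xi$ runs through the distinct entries of $(t_1,t_2,t_3,1)$, and $\nu\ge0$ is smaller than the multiplicity of $\xi$. Define $D'(l)$ by replacing the last entry by 0 in each row with $\xi\ne1$. Then the term without $B$ is
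$$(-1)^{d+1}\,\frac{D'(l)}{D(3,2,1,0)}\int_Y\mathcal L^d.\tag4$$

The two middle columns of the following table are the integrals in (4) and (3), summed over all $(Y,g)$ with the given $t$. They come from Lemma 4.1. The last column is the total contribution of $t$ and, if it is different, of $\bar t$.

| $t$ | $\int\mathcal L^d$ | $\int\frac B{e^B-1}$ | contribution |
|---|---|---|---|
| $(1,1,1)$ | $1/9$ | $0$ | $\Delta/108$ |
| $(1,1,\zeta)$ | $5/9$ | $-5/3$ | $\frac5{54}\sum_{i\le3}(-1)^i\epsilon(l_i)\Delta_i+\frac59\sum'\epsilon(l_m)d_m$ |
| $(1,\zeta,\zeta)$ | $5/3$ | $-5$ | $\frac59\sum'\delta(l_i+l_j)d_m(x_m-3)$ |
| $(1,\zeta,\bar\zeta)$ | $10/3$ | $-10$ | $\frac{10}{27}\sum'\epsilon(d_m)(x_m-3)$ |
| $(\zeta,\zeta,\zeta)$ | $5/9$ | none | $\frac5{54}\epsilon(l_4)\Delta_4$ |
| $(\zeta,\zeta,\bar\zeta)$ | $5/3$ | none | $-\frac5{27}\sum'\epsilon(x_m)d_m$ |

The last column follows by Laplace expansion. One uses $\sum l_i\equiv0\pmod 3$, the identities $\sum'd_m=\sum'd_mx_m=0$, and
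$$\zeta^n-\bar\zeta^n=\theta\epsilon(n),\qquad\zeta^n+\bar\zeta^n=3\delta(n)-1,\qquad(\zeta-1)^3=3\theta.$$
The sum of this column is $P(l)$. ∎

## 5. The forms of weights one and two

For $z\in\mathcal B$, reverse the complex structure of $V_{\mathbb R}$ on the line $z$. Then $V_{\mathbb R}/\Lambda$ becomes an abelian fourfold, principally polarized by $\pm\mathrm{Tr}(\theta^{-1}\langle x,y\rangle)$. Its Lie algebra is $\mathcal U_z^*\oplus\mathcal L_z^*$. Let $\vartheta(z;u,w)$ be its theta series for the semicharacter $(-1)^{\langle x,x\rangle}$.

At the centre of the ball, $\vartheta$ is a multiple of $\sigma(u_1)\sigma(u_2)\sigma(u_3)\sigma(w)$, where $\sigma$ is the Weierstrass function of the lattice $\mathcal E$. A unit $\varepsilon$ acts by $(u,w)\mapsto(\varepsilon u,\bar\varepsilon w)$. It multiplies $\vartheta$ by $\varepsilon^2$ at the centre, and hence for every $z$. Therefore
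$$\vartheta(z;u,0)=\sum_{i\ge0}\vartheta_i(z;u),\qquad\deg_u\vartheta_i=6i+2.$$
The coefficient $\vartheta_i$ is a section of $\mathrm{Sym}^{6i+2}\mathcal U\otimes\mathcal L$.

Let $I(a,b)$ be the set of pairs $0\le i\le j$ with
$$6(i+j)+4=a+b,\qquad b\le6i+2,\qquad i<j\ \text{ if $b$ is odd}.$$
For such a pair let $(\vartheta_i,\vartheta_j)_b$ be the projection of $\vartheta_i\otimes\vartheta_j$ to $\mathbb S_{(a,b,0)}\mathcal U\otimes\mathcal L^2$.

**5.1 Proposition.** *Assume $a>b$. The space $M(a,b,1)$ has the basis $\vartheta_i$ if $(a,b)=(6i+2,0)$, and it is zero otherwise. The brackets $(\vartheta_i,\vartheta_j)_b$ with $(i,j)\in I(a,b)$ form a basis of $M(a,b,2)$.*

We use three results on automorphic representations. All $L$-functions are partial ones.

**(A)** ([Mo]; [CZ], Sects. 2 and 7.) An irreducible constituent $\pi$ of the discrete spectrum of $\mathrm U(V)$ has a parameter $\psi=\boxplus\,\mu_i[d_i]$. Here $\mu_i$ is unitary and cuspidal on $\mathrm{GL}(n_i)$ over $\mathbb K$, and $\sum n_id_i=4$. The parameter gives almost all Satake parameters of $\pi$ and its infinitesimal character. If all $d_i=1$, then $\pi_\infty$ has Langlands parameter $\psi_\infty$. (For the weighted fundamental lemma on which this classification rests, see [HD].)

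**(B)** ([JW], [Wu].) Let $\pi$ be cuspidal on a unitary group in $N$ variables. Let $\eta$ be a Hecke character of $\mathbb K$ whose restriction to $\mathbb Q$ is $\epsilon^m$. Suppose that $m<N$ and $L(s,\pi\times\eta^{-1})$ has a pole at $(N+1-m)/2$, or that $m=N$ and it does not vanish at $1/2$. Then $\pi$ is the theta lift, with splitting character $\eta$, of a cuspidal representation of some $\mathrm U(W)$, where $\dim W\le m$ and $\dim W\equiv m\pmod 2$.

**(C)** (The Rallis inner product formula in Weil's range of convergence; [Li], [Ic].) Let $W$ be definite of dimension $m\le2$, and let $\xi$ be an irreducible automorphic representation of $\mathrm U(W)$. Up to a non-zero factor, the inner product of two theta lifts from $\xi$ to $\mathrm U(V)$ is the standard $L$-value of $\xi$ at $(5-m)/2$, twisted by the splitting character, times the integrals of matrix coefficients at the omitted places. Orthogonal representations have orthogonal lifts.

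By Lemma 3.1 and Proposition 2.1, it remains to treat the case $k=2$ and the case $k=1$, $b=0$, $a\ge2$. In both cases $l_1$ exceeds each of $l_2,l_3,l_4$ by at least 2.

At height $y$ in a cusp, the constant term of a form has squared norm $O(y^k)$, while the measure is $y^{-4}dy$. So our forms are square integrable. They generate a sum of discrete automorphic representations $\pi$, where $\pi_\infty$ is the irreducible lowest weight module attached to $\varrho_{\lambda,r}$.

**5.2 Lemma.** *Every such $\pi$ lies in the span of theta lifts, with archimedean component $\pi_\infty$, of cuspidal representations of groups $\mathrm U(W)$ with $\dim W\in\{1,2\}$.*

*Proof.* Let $\pi$ be cuspidal first. Suppose that all $d_i=1$ in (A). The exponents of $\psi_\infty$ lie strictly between $-\frac12$ and $\frac12$, by the bound of Jacquet and Shalika. They lie in $\frac12\mathbb Z$, because $l$ is integral. So $\pi_\infty$ would be tempered. But a lowest weight module is tempered only for $k\ge3$.

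Hence some $d_i\ge2$. Since $l_1$ has no neighbour among the other $l_i$, some other $d_i$ equals 1. It follows that $\psi=\eta[d]\boxplus\psi'$, where $\eta$ is a character, $d\in\{2,3\}$, and $\psi'$ is a sum of cuspidal representations. Then $L(s,\pi\times\eta^{-1})$ has a pole at $(d+1)/2$, and (B) applies with $m=4-d$. The case $W=0$ is excluded because $\pi$ is not a character.

Now let $\pi$ be residual. It is spanned by residues at some $s_0>0$ of Eisenstein series induced from $\eta|\cdot|^s\otimes\tau$, where $\tau$ is automorphic on the definite group $\mathrm U(2)$. We have $\dim\tau_\infty=a-b+1>1$. So $\tau$ comes from an elliptic cusp form and is tempered, and the local intertwining operators converge at $s_0$. The pole therefore comes from
$$L(s,\eta\times\tau^\vee)\,L(2s,\eta|_{\mathbb Q}).$$
Either $s_0=1$ and the first factor has a pole, or $s_0=\frac12$, $\eta|_{\mathbb Q}=1$ and the first factor is non-zero. By (B), $\tau$ is the lift of a cuspidal representation $\xi$ of some $\mathrm U(W)$ with $\dim W=3-2s_0$.

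By the tower property, the constant terms of the lift of $\xi$ to $\mathrm U(V)$ form a non-zero subrepresentation of $\mathrm{Ind}(\eta|\cdot|^{-s_0}\otimes\tau)$. In particular this lift is square integrable, and hence semisimple. The induced representation has a unique irreducible subrepresentation, which consists of the constant terms of $\pi$. So every element of $\pi$ differs from a theta lift by a cusp form, both of type $\pi_\infty$. We have already treated the cusp forms. ∎

**5.3 Lemma.** *In Lemma 5.2 the space $W$ is definite of dimension $k$. The lowest $K$-type of $\pi_\infty$ comes from the summand $\mathbb S_{(a,b)}\mathbb C^3\otimes\mathbb S_{(a,b)}\mathbb C^k$ of the polynomials in $u^{(1)},\dots,u^{(k)}\in\mathbb C^3$ in the Fock model.*

*Proof.* Suppose that $W$ has signature $(1,1)$. Up to a character, the real Weil representation is then the linear action on the Schwartz space of $V_{\mathbb R}$. Its $\mathrm U(3)$-types have highest weights $(p,0,-q)$, so they all have the same middle entry.

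Let $k=2$. The $K$-type $(\lambda+(0,1,0),r+1)$ occurs in degree one of the generalized Verma module. If it vanished in $\pi_\infty$, equality of Casimir eigenvalues would give
$$(l_2+1)^2+(l_4-1)^2=l_2^2+l_4^2,$$
that is, $l_4=l_2+1$. But $l_4=l_3+1$. So two different middle entries occur in $\pi_\infty$, a contradiction.

Let $k=1$. After the twist we have $\lambda=(a,0,0)$ and $r=1$. This $K$-type has the smallest degree among those of $\pi_\infty$. It is given by harmonic polynomials of degree $a$ on $\mathbb R^6$ and of degree 1 on $\mathbb R^2$. By [Ho], the corresponding representation of $\mathrm{SL}(2,\mathbb R)$ contains the weight $\pm((a+3)-2)=\pm(a+1)$. Its infinitesimal character arises from $l=(a+2,1,0,2)$ by deleting 1 and 2. The discrete series with this infinitesimal character begin at weight $\pm(a+3)$. So the representation is the one of dimension $a+2$. This is not unitary, again a contradiction.

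Hence $W$ is definite, and its sign is the one that gives lowest weight modules. Here the correspondence is explicit [KV]. For $\dim W=2$, the highest weight $(\mu_1,\mu_2)$ gives $(a,b,k)=(\mu_1,\mu_2,2)$ if $\mu_2\ge0$, and $k>2$ otherwise. For $\dim W=1$, the weight $\mu$ gives $(\mu,0,1)$ if $\mu\ge0$, and $a=0$ otherwise. The lemma follows. ∎

We call this sign positive. Let $\mathcal K=\prod\mathcal K_p$ be the principal congruence subgroup of level $\theta$ in $\mathrm{SU}(V)(\mathbb A_f)$. For $W=\mathbb K^m$ let $\phi_0$ be the vector of the finite Weil representation that is fixed by the lattice $\Lambda^m$, lifted to the Heisenberg group by our semicharacter. The theta series attached to $\phi_0$ and to polynomials in the $u^{(i)}$ are the Taylor coefficients of $\prod_{i\le m}\vartheta(z;u^{(i)},0)$.

The next lemma is the place where the small level matters. Away from 3 it is a case of Howe's theorem on spherical vectors; see [MVW] for this theorem and for the models that we use.

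**5.4 Lemma.** *Let $W$ be positive definite of dimension $m\in\{1,2\}$. The finite Weil representation has non-zero $\mathcal K$-invariants only if $W\cong\mathbb K^m$. In that case the invariants are spanned by the $\mathrm U(W)(\mathbb A_f)$-translates of $\phi_0$.*

*Proof.* We argue prime by prime. Let $\mathbf e$ be the standard character of $\mathbb Q_p$.

*Let $p\ne3$ and let $W_p$ be a hyperbolic plane.* Then $\mathcal K_p$ acts linearly on the Schwartz space of $V_p$. By Witt's theorem, the orbit of $x$ is determined by $\langle x,x\rangle$ and the ideal $\langle\Lambda_p,x\rangle$. So the invariants are spanned by the functions $\mathbf e(t\langle x,x\rangle)1_{\Lambda_p}(\alpha x)$, which are translates of $\phi_{0,p}$.

*Let $p$ be split and $m=1$.* The model is the Schwartz space of $\mathbb Q_p^4$. The invariants are spanned by the dilates of $1_{\mathbb Z_p^4}$.

*Let $p$ be inert and $W_p$ anisotropic.* The lattice $\Lambda_p$ is a sum of two hyperbolic planes, and we use the Schwartz space of $W_p^2$. Let $R\subset W_p$ be the lattice of vectors of integral norm. Invariance under the unipotent elements forces the support into $R^2$. Invariance under the Weyl element then forces periodicity under the dual lattice of $R^2$. So non-zero invariants exist only if $R$ is unimodular, and then they form a line.

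Thus $\det W$ is a local norm at every place other than 3. By the product formula it is a norm, so $W\cong\mathbb K^m$.

*Let $p=3$.* The lattice $\Lambda_3^m$ is self-dual for $[x,y]=\mathrm{Tr}(\theta^{-1}\sum\langle x_i,y_i\rangle)$. The lattice model consists of the compactly supported functions on $V_3^m$ with
$$\phi(x+y)=\mathbf e(\tfrac12[x,y])\,\phi(x)\qquad(y\in\Lambda_3^m).$$
The group $\mathcal K_3$ acts by substitution, since a pro-3 group has only one splitting in the metaplectic double cover. The vector $\phi_{0,3}$ is the function supported on $\Lambda_3^m$, and it is invariant.

Suppose that an invariant function does not vanish at $x=\theta^{-\nu}(v_1,\dots,v_m)$. Here $\nu\ge1$, and the $v_i\in\Lambda_3$ are not all divisible by $\theta$. Let $Y$ be any self-adjoint endomorphism of trace zero of $\Lambda/\theta\Lambda=\mathbb F_3^4$. The Cayley transform, followed by a scalar correction of the determinant, gives $g\in\mathcal K_3$ with
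$$g\equiv1+\theta^{2\nu-1}Y\pmod{\theta^{2\nu}}.$$
Then $gx-x\in\Lambda_3^m$ and
$$[x,gx-x]\equiv\pm\tfrac23\sum_i\langle\bar v_i,Y\bar v_i\rangle\pmod{\mathbb Z_3},$$
where the bar denotes reduction modulo $\theta$.

Invariance forces this sum to vanish for all $Y$. So the endomorphism $\sum_i\langle\bar v_i,\cdot\rangle\bar v_i$ is a scalar. It has rank at most 2, and hence it is zero. This means $\sum_i\langle\bar v_i,y\rangle^2=0$ for all $y$. A sum of at most two squares in $\mathbb F_3$ vanishes only trivially, so all $\bar v_i=0$. This is a contradiction, and the invariants are the multiples of $\phi_{0,3}$. ∎

*Proof of Proposition 5.1.* By the three lemmas, $M(a,b,k)$ consists exactly of the lifts from $\mathrm U(\mathbb K^k)$ formed with $\phi_0$ and the polynomials of Lemma 5.3. The lattice $\mathcal E^k$ has class number one. So the relevant automorphic forms on $\mathrm U(\mathbb K^k)$ are given by the subspace of $\mathbb S_{(a,b)}\mathbb C^k$ on which $\mathrm U(\mathcal E^k)=\mu_6\wr S_k$ acts as it does on $\prod\vartheta(z;u^{(i)},0)$. That is, each $\mu_6$ acts by $\varepsilon^2$ and $S_k$ acts trivially.

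For $k=1$ this subspace is non-zero exactly if $a=6i+2$, and it lifts to $\vartheta_i$. For $k=2$ it has a basis indexed by $I(a,b)$, consisting of the symmetrized vectors of weight $(6i+2,6j+2)$. Here we use that the transposition acts by $(-1)^b$ on the middle weight space. This basis lifts to the brackets.

It remains to see that the lift is injective, and for this we apply (C). Each $\xi$ that occurs is unramified outside 3. For $k=2$ it is not a character, since $a>b$. So the $L$-value is an absolutely convergent Euler product, and it is non-zero. At 3 and at $\infty$ the group $\mathrm U(W)$ is compact. There the local integrals are squared norms of non-zero projections. ∎

We also need the cusp forms of weight 2. Write
$$\sigma(x)\sigma(y)=\sum_{i\ge0}f_i(x,y),\qquad\deg f_i=6i+2.$$

**5.5 Definition.** *We denote by $c(a,b)$ the dimension of the space of linear relations among the transvectants*
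$$\sum_{\nu=0}^b(-1)^\nu\binom b\nu\,\partial_x^{b-\nu}\partial_y^{\nu}f_i\cdot\partial_x^{\nu}\partial_y^{b-\nu}f_j,\qquad(i,j)\in I(a,b).$$

In particular $c(a,b)=0$ unless $a+b\equiv4\pmod 6$.

**5.6 Corollary.** *For $a>b$ we have $\dim M^0(a,b,2)=c(a,b)$.*

*Proof.* The semicharacter is trivial on isotropic vectors. So at each cusp the constant term of $\vartheta$ is a non-zero multiple of the theta function of $\Lambda'\cong\mathcal E^2$, which is $\sigma(x)\sigma(y)$. The boundary values of the brackets are therefore the above transvectants, up to non-zero factors. ∎

## 6. The forms of weight four

Put $\kappa(a,b)=1$ if $b=0$ and $a\equiv1\pmod 6$, and $\kappa(a,b)=0$ otherwise.

**6.1 Proposition.** *For $a>b$ and $k=4$ we have*
$$\begin{aligned}\dim M^0(a,b,4)&=P(l)+\#I(a+1,b+1)-\kappa(a,b),\\ \dim M(a,b,4)&=P(l)+10\beta(\lambda)+c(a+1,b+1)-\kappa(a,b).\end{aligned}$$
*The cokernel of $H^0(E|_B)\to H^1(E(-B))$ has dimension $c(a+1,b+1)$.*

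*Proof.* In the notation of Sect. 3 we have $E=E^{(3)}$ with $m_i=l_i$. Moreover $s_2=s_3-1$ and $s_1=s_3-b-2$.

The cusps are isolated points of the Baily–Borel compactification. So intersection cohomology is $H^j(\mathbb V)$ for $j\le2$ and $H^j_c(\mathbb V)$ for $j\ge4$. These groups are pure, and hard Lefschetz holds [Sa]. Together with (1) this gives
$$H^q(E(-B))=\mathrm{gr}^{s_3}H_c^{3+q}(\mathbb V)\cong\mathrm{gr}^{s_3-q}H^{3-q}(\mathbb V)\qquad(q\ge1).$$
For $q=1$ the right side is $H^0(E^{(2)})=M(a+1,b+1,2)$. For $q=2$ it is $H^0(E^{(1)})=M(a+1,0,1)$ if $b=0$, and zero otherwise. For $q=3$ it is zero. The first formula now follows from Propositions 4.2 and 5.1.

The maps $H^4_c(\mathbb V)\to H^4(\mathbb V)$ and $H^2_c(\mathbb V)\to H^2(\mathbb V)$ are adjoint for the hermitian Poincaré pairing. So the kernel of the first is the annihilator of the image of the second. Both are Hodge substructures. The top Hodge components $H^1(E(-B))$ of $H^4_c$ and $H^0(E^{(2)})$ of $H^2$ are paired perfectly. By strictness, the image of $H^2_c$ meets $H^0(E^{(2)})$ in $H^0(E^{(2)}(-B))$.

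It follows from Corollary 5.6 that $H^1(E(-B))\to H^1(E)$ has rank $c(a+1,b+1)$. The remaining assertions follow from Lemma 1.1 and the cohomology sequence of $0\to E(-B)\to E\to E|_B\to0$. ∎

## 7. The structure theorem

Recall that $a=\lambda_1-\lambda_3$, $b=\lambda_2-\lambda_3$ and $l=(\lambda_1+2,\lambda_2+1,\lambda_3,\lambda_3+3-k)$. The module $\mathcal M_\lambda$ is the sum of the spaces $M(a,b,k)$ with
$$k\equiv\lambda_1+\lambda_2-\lambda_3\pmod 3.$$

**7.1 Theorem.** *Let $\mathbb S_\lambda$ be any irreducible representation of dimension greater than one.*

**Hilbert functions.** *For $k\ge5$ we have*
$$\dim M(a,b,k)=P(l)+10\beta(\lambda),\qquad\dim M^0(a,b,k)=P(l).$$
*There are no non-zero forms of weight $k\le0$. In weight 1 the dimension is 1 if $b=0$ and $a\equiv2\pmod 6$, and it is 0 otherwise. If $\lambda_1>\lambda_2$, then*
$$\begin{aligned}\dim M(a,b,2)&=\#I(a,b),\\ \dim M(a,b,4)&=P(l)+10\beta(\lambda)+c(a+1,b+1)-\kappa(a,b).\end{aligned}$$
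*The term $c(a+1,b+1)$ vanishes unless $a+b\equiv2\pmod 6$. In particular, the whole Hilbert function of $\mathcal M_\lambda$ is determined if $\lambda_1>\lambda_2$ and $\lambda_1+\lambda_2\not\equiv\lambda_3\pmod 3$.*

**Generators.** *For $\lambda_1>\lambda_2$, the $\vartheta_i$ and their brackets give bases in weights 1 and 2. The module $\mathcal M_\lambda$ is generated*

1. *in weights at most 16, for every $\lambda$;*
2. *in weights at most 10, if $a\ge5$ and $b\ge2$;*
3. *in weights 4 and 7, if its weights are $\equiv1\pmod 3$, $a>b\ge3$, $a\ge6$ and $c(a+1,b+1)=0$;*
4. *by the ten brackets $\{T_i,T_j\}$, if $\lambda=(1,0,0)$.*

*Proof.* For $k\ge5$, combine Lemma 3.1, Proposition 4.2 and Lemma 1.1. The smaller weights are given by Lemma 3.1 and Propositions 5.1 and 6.1. Statement 4 is Proposition 2.1.

For statements 1–3, let $f:X\to\mathcal S$ be the natural map, so that $f^*\mathcal O(1)=\mathcal L^3$. Write $E_k$ for the bundle of weight $k$, and put $\mathcal F_k=f_*E_k$. Then $\mathcal F_{k+3}=\mathcal F_k(1)$.

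Lemma 3.1 for large $k$, together with Serre's theorems, shows that $R^qf_*(E_k(-B))=0$ for $q>0$. The quotient $\mathcal F_k/f_*(E_k(-B))$ is therefore the skyscraper sheaf $H^0(E_k|_B)$. Hence $H^q(\mathcal F_k)$ is a quotient of $H^q(E_k(-B))$ for $q>0$.

By the lemma of Castelnuovo and Mumford, $\mathcal M_\lambda$ is generated in weights at most $k_0$ as soon as
$$H^1(\mathcal F_{k_0-3})=H^2(\mathcal F_{k_0-6})=H^3(\mathcal F_{k_0-9})=0.$$
By Lemma 3.1 this holds for the admissible $k_0\in\{14,15,16\}$. If $a\ge5$ and $b\ge2$, it holds for the admissible $k_0\in\{8,9,10\}$. In case 3 it holds for $k_0=7$, because $H^1(\mathcal F_4)$ is the cokernel in Proposition 6.1. ∎

**Examples.** For $\lambda=(1,0,0)$ we have $\beta=0$ and $\kappa=1$, and $P(l)=1,10,40,100$ for $k=4,7,10,13$. The dimensions are $0,10,40,100$, in agreement with the independent computation in Sect. 2. For the symmetric square $\lambda=(2,0,0)$ the theorem gives the Hilbert function
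$$\frac{9(t^5+t^8)}{(1-t^3)^4}=9t^5+45t^8+126t^{11}+270t^{14}+\cdots .$$
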